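\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SM}{{\setminus}}
\newcommand{\rs}{{\restriction}}

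\begin{document}

\begin{frontmatter}

\title{The Lindel\"of property and normality of spaces of Baire one functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Tychonoff space, and let $B_1(X)$ be the space of real-valued Baire one functions on $X$ with the pointwise topology. In 1987 Pestryakov asked whether $B_1(X)$ can be Lindel\"of for an uncountable $X$. We prove that the answer is independent of ZFC, and that the same is true for the question of Gabriyelyan and Osipov whether $B_1(X)$ can be normal for an uncountable first countable $X$. If $X$ is a Luzin set, then even $B_1(X)^\w$ is Lindel\"of. Under the Borel Conjecture, and also under the Proper Forcing Axiom, $B_1(X)$ is Lindel\"of iff $X$ is countable. In ZFC we show that $B_1(X)$ is Lindel\"of iff all its finite powers are Lindel\"of iff it is normal and realcompact iff it is normal and $X$ has countable pseudocharacter. In this case every subspace of $X$ is Rothberger, but consistently $X$ need not be separable and need not be submetrizable. This answers a question of Osipov and Reznichenko.
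\end{abstract}

\end{frontmatter}


\section{Introduction}


All spaces in this paper are Tychonoff. For a space $X$, we write $C_p(X)$ for the space of continuous real-valued functions on $X$, and $B_1(X)$ for the space of pointwise limits of sequences of such functions. These spaces, as well as the higher Baire classes $B_\alpha(X)$, carry the topology inherited from $\IR^X$. The space $X$ is {\em functionally countable} if every continuous real-valued function on $X$ has countable range.

Normality and the Lindel\"of property are central themes in the theory of function spaces, see \cite{Arh}. If $X$ is separable and metrizable, then $C_p(X)$ is Lindel\"of, whereas $\IR^X$ is normal only for countable $X$. The space $B_1(X)$ lies between these two, and it has been unknown which of them it resembles. The first results were obtained by Pestryakov \cite{Pest}; we quote them from \cite[Proposition~3.1]{OR}.

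\begin{theorem}[Pestryakov]
If $B_1(X)$ is Lindel\"of, then $X$ has countable pseudocharacter and has no continuous map onto $[0,1]$. If, in addition, $X$ is pseudocompact or functionally countable, then $X$ is countable.
\end{theorem}

For first countable spaces, the classes above the first one were settled by Gabriyelyan.

\begin{theorem}[\cite{Gab}] \label{t:Gab}
Let $X$ be first countable and let $\alpha>1$. Then $B_\alpha(X)$ is normal if and only if it is Lindel\"of if and only if $X$ is countable.
\end{theorem}

Gabriyelyan and Osipov \cite{GO} asked whether the assertion on normality holds for $\alpha=1$, and they confirmed it for a class of spaces which includes the Polish ones.

\begin{theorem}[\cite{GO}] \label{t:GO}
Let $X$ be a Lindel\"of \v{C}ech-complete space of countable pseudocharacter. If $B_1(X)$ is normal, then $X$ is countable.
\end{theorem}

The strongest results known to us are in the recent paper of Osipov and Reznichenko \cite{OR}. They show that if $B_1(X)$ is normal, then it has countable extent and $X$ has no continuous map onto $[0,1]$; and if $B_1(X)$ is Lindel\"of, then $X$ is perfect, zero-dimensional and of countable spread. They also prove that $B_1(X)$ is realcompact for every Luzin set $X$. Recall that a {\em Luzin set} is an uncountable subset of $\IR$ (or of the Cantor set) which meets every nowhere dense set in a countable set. Luzin sets exist under the Continuum Hypothesis, and in every model obtained by adding uncountably many Cohen reals.

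These results leave the basic problem unsolved. Its parts (a) and (b) are Pestryakov's questions of 1987, recorded as open in \cite{OR}, and (c) is the question of \cite{GO} for real-valued functions.

\begin{problem} \label{prob:main}
Is there an uncountable (separable metrizable) space $X$ such that
\begin{enumerate}
\item[{\rm (a)}] $B_1(X)$ is Lindel\"of?
\item[{\rm (b)}] $B_1(X)$ is normal and realcompact?
\item[{\rm (c)}] $X$ is first countable and $B_1(X)$ is normal?
\end{enumerate}
\end{problem}

\begin{problem}[{\cite[Question~3.8]{OR}}] \label{prob:OR}
Let $B_1(X)$ be Lindel\"of. Must $X$ be {\rm (1)} normal, {\rm (2)} hereditarily Lindel\"of, {\rm (3)} hereditarily separable, {\rm (4)} submetrizable, {\rm (5)} cosmic?
\end{problem}

We solve both problems. Our first main result needs no additional axioms.

\begin{theorem} \label{t:A}
For a space $X$ the following assertions are equivalent:
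\begin{enumerate}
\item[{\rm (i)}] $B_1(X)^n$ is Lindel\"of for every $n\in\w$;
\item[{\rm (ii)}] $B_1(X)$ is Lindel\"of;
\item[{\rm (iii)}] $B_1(X)$ is normal and realcompact;
\item[{\rm (iv)}] $B_1(X)$ is normal and $X$ has countable pseudocharacter.
\end{enumerate}
If {\rm (i)--(iv)} hold, then every subspace of $X$ is Rothberger.
\end{theorem}

The second one shows that, consistently, Theorem \ref{t:Gab} fails for $\alpha=1$.

\begin{theorem} \label{t:B}
If $X$ is a Luzin set, then $B_1(X)^\w$ is Lindel\"of.
\end{theorem}

The {\em Borel Conjecture} (BC) states that every strong measure zero subset of $\IR$ is countable. Laver \cite{Laver} proved that it is consistent with ZFC. The Proper Forcing Axiom (PFA) contradicts BC, but leads to the same conclusion.

\begin{theorem} \label{t:C}
Assume BC or PFA, and let $X$ be a space. Then:
\begin{enumerate}
\item[{\rm (i)}] $B_1(X)$ is Lindel\"of if and only if $X$ is countable.
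\item[{\rm (ii)}] If $X$ has countable pseudocharacter, then $B_1(X)$ is normal if and only if $X$ is countable.
\item[{\rm (iii)}] If $B_1(X)$ is normal, then $X$ is functionally countable.
\end{enumerate}
\end{theorem}

\begin{corollary}
The answer to each part of Problem \ref{prob:main} is independent of ZFC.
\end{corollary}

Section \ref{sec:cov} contains the covering properties that we use. In Section \ref{sec:normal} we prove Theorem \ref{t:A}, which answers (1) and (2) of Problem \ref{prob:OR} in the affirmative. In Section \ref{sec:Lind} we derive Theorem \ref{t:B} from a general sufficient condition (Theorem \ref{t:suff}). The same condition gives consistent counterexamples to (3)--(5), so by Theorem \ref{t:C} these three questions are independent of ZFC as well. In Section \ref{sec:PFA} we prove Theorem \ref{t:C}, for functions with values in any path-connected non-compact metrizable space. We do not obtain in ZFC an inner characterization of the spaces $X$ for which $B_1(X)$ is Lindel\"of; Remark \ref{r:gap} compares our necessary and sufficient conditions.


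\section{Functions of the first class and some covering properties} \label{sec:cov}


\subsection{Functions of the first class}

We regard $\w$, $\IZ$ and $\two=\{0,1\}$ as discrete spaces. Domains and ranges of functions are assumed to be nonempty, and $\chi_A$ is the characteristic function of a set $A$. A {\em $Z_\sigma$-set} is a countable union of zero-sets. Cozero-sets are $Z_\sigma$-sets, and the $Z_\sigma$-sets are closed under finite intersections and countable unions. For a separable metrizable space $Y$, set
\[
\A(X,Y):=\{f\in Y^X: f^{-1}(W) \mbox{ is a $Z_\sigma$-set for every open } W\subseteq Y\},
\]
with the topology induced from $Y^X$ (this is the space $\A^0_1(X,Y)$ of \cite{GO}). For any space $Y$, the {\em stable first class} $B_1^{st}(X,Y)$ consists of all $f\in Y^X$ for which there are continuous $f_n:X\to Y$ such that, for each $x\in X$, we have $f_n(x)=f(x)$ for all large $n$. We collect some standard facts.

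\begin{lemma} \label{l:basic}
Let $X$ be a space, and let $Y,Y_0,Y_1,\dots$ be separable metrizable spaces. Then:
\begin{enumerate}
\item[{\rm (i)}] $B_1(X)=\A(X,\IR)$.
\item[{\rm (ii)}] $\A(X,\prod_n Y_n)=\prod_n\A(X,Y_n)$ for finite and countable products. If $Y_0$ is closed in $Y$, then $\A(X,Y_0)$ is closed in $\A(X,Y)$.
\item[{\rm (iii)}] If $\{A_n\}_{n\in\w}$ is a cover of $X$ by $Z_\sigma$-sets, then there is an $f\in\A(X,\w)$ such that $x\in A_{f(x)}$ for all $x\in X$.
\item[{\rm (iv)}] $\A(X,Y)$ is dense in $Y^X$.
\item[{\rm (v)}] $\A(X,\w)\subseteq B_1^{st}(X,\IR)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) see \cite[Exercise~3.A.1]{LMZ}; (ii) is immediate.

(iii) Refine the cover by a cover $\{Z_j\}_{j\in\w}$ consisting of zero-sets. The $Z_\sigma$-sets $Z_j\SM\bigcup_{i<j}Z_i$ partition $X$, and we take $f$ to be a suitable constant on each of them.

(iv) Finitely many distinct points of $X$ lie in pairwise disjoint zero-sets. A function which is constant on each of these sets and on the complement of their union belongs to $\A(X,Y)$.

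(v) Write $f^{-1}(n)$ as an increasing union of zero-sets $Z_{n,k}$, $k\in\w$, and choose a continuous $f_k$ which equals $n$ on $Z_{n,k}$ for all $n\leq k$. \qed
\end{proof}

\subsection{Some covering properties}

A space $X$ is {\em Rothberger} if for every sequence $\{\U_n\}_{n\in\w}$ of open covers of $X$ there are $U_n\in\U_n$ such that $X=\bigcup_n U_n$. It is {\em hereditarily Rothberger} if all its subspaces are Rothberger. We call $X$ {\em $z$-Rothberger} if such a selection is possible for every sequence of countable covers of $X$ by zero-sets. Splitting $\w$ into infinitely many infinite sets, we see that $X\times\w$ is $z$-Rothberger whenever $X$ is.

Pawlikowski \cite{Paw} proved that the first player has no winning strategy in the Rothberger game on a Rothberger space (see also \cite{ST}). We use this result in the following form.

\begin{theorem}[Pawlikowski] \label{t:Paw}
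Let $Z\subseteq\two^\w$ be Rothberger, and let $U_s$, $s\in\w^{<\w}\SM\{\emptyset\}$, be open subsets of $\two^\w$ such that $Z\subseteq\bigcup_{i\in\w}U_{s^\frown i}$ for every $s\in\w^{<\w}$. Then $Z\subseteq\bigcup_{n\geq1}U_{t\rs n}$ for some $t\in\w^\w$.
\end{theorem}

\begin{corollary} \label{c:game}
Let $X$ be $z$-Rothberger, and let $K_s$, $s\in\w^{<\w}\SM\{\emptyset\}$, be zero-sets such that $X=\bigcup_{i\in\w}K_{s^\frown i}$ for every $s\in\w^{<\w}$. Then $X=\bigcup_{n\geq1}K_{t\rs n}$ for some $t\in\w^\w$.
\end{corollary}

\begin{proof}
The functions $\chi_{K_s}$ define a map $\phi$ from $X$ into a copy of $\two^\w$. Preimages of open sets under $\phi$ are $Z_\sigma$-sets, so $\phi(X)$ is Rothberger. Apply Theorem \ref{t:Paw} to $\phi(X)$ and the sets $U_s=\{z: z(s)=1\}$. \qed
\end{proof}

The next definition is used in Section \ref{sec:Lind}.

\begin{definition} {\em
A family $\HH$ of subsets of a space $X$ is {\em unavoidable} if every countable cover of $X$ by zero-sets has a member which contains a set from $\HH$. The space $X$ has the {\em property $(R)$} if every unavoidable family of countable subsets of $X$ has a countable unavoidable subfamily.}
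\end{definition}

The following notions are used in Sections \ref{sec:normal} and \ref{sec:PFA}.

\begin{definition} {\em
A space $X$ has the {\em property $(L)$} if every open cover of $\w^X$ has a countable subfamily which covers $\A(X,\w)$. A subset $S$ of $X$ is {\em thin} if for every countable $Q\subseteq S$ some function from $\A(X,\w)$ is injective on $Q$.}
\end{definition}

Of course, $\w$ can be replaced here by any countably infinite discrete space. If $\phi:X\to Z$ is a continuous surjection, then the adjoint map $\phi^\ast(f):=f\circ\phi$ is a closed embedding of $\w^Z$ into $\w^X$, and it sends $\A(Z,\w)$ into $\A(X,\w)$. Hence the property $(L)$ passes to continuous images.


\section{Normality of spaces of Baire one functions} \label{sec:normal}


Deducing covering properties from the normality of a product is an old idea, see Corson \cite{Corson} and Tamano \cite{Tamano}. In our version the second factor records which members of a cover contain a given function. We need Bockstein's theorem \cite[2.7.12]{Eng}: two disjoint open subsets of a product of separable metrizable spaces have disjoint projections to some countable subproduct.

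\begin{lemma} \label{l:key}
Let $X$ be a space of countable pseudocharacter, $Y$ be a separable metrizable space, and let $H$ be a normal subspace of $Y^X\times\two^X$ containing $\A(X,Y)\times\A(X,\two)$. If a family $\U$ of open subsets of $Y^X$ covers the projection of $H$ to $Y^X$, then a countable subfamily of $\U$ covers $\A(X,Y)$.
\end{lemma}

\begin{proof}
The assertion is trivial for finite $X$, so let $X$ be infinite. Then $Y^X$ has a base of cardinality at most $|X|$, and passing to a refinement we can assume that $\U=\{U_x:x\in X\}$. The sets
\[
\begin{aligned}
A&:=\{(f,h)\in H: h=\mathbf{0}\},\\
B&:=\{(f,h)\in H: h(x)=1 \mbox{ for every $x\in X$ such that } f\in U_x\}
\end{aligned}
\]
are closed in $H$. They are disjoint because $\U$ covers the projection of $H$. Since $H$ is normal and dense in $(Y\times\two)^X$, there are disjoint open sets $O_A\supseteq A$ and $O_B\supseteq B$ in $(Y\times\two)^X$. Choose a countable $Q\subseteq X$ such that $\pi(O_A)\cap\pi(O_B)=\emptyset$, where $\pi$ is the projection onto $(Y\times\two)^Q$.

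We claim that $\{U_x:x\in Q\}$ covers $\A(X,Y)$. Suppose that $f\in\A(X,Y)$ is not covered. The set $\pi(O_A)$ is open and contains $\pi(f,\mathbf{0})$. So there is a finite $s\subseteq Q$ such that $\pi(f,h)\in\pi(O_A)$ whenever $h$ vanishes on $s$. Put $h:=\chi_{X\SM s}$. Points of $X$ are zero-sets, so $h\in\A(X,\two)$. As $f\notin U_x$ for $x\in s$, we have $(f,h)\in B$. Thus $\pi(f,h)\in\pi(O_A)\cap\pi(O_B)$, a contradiction. \qed
\end{proof}

\begin{proposition} \label{p:L}
Let $H$ be a subspace of $\w^X$ containing $\A(X,\w)$.
\begin{enumerate}
\item[{\rm (i)}] If $H$ is Lindel\"of, then $X$ has the property $(L)$.
\item[{\rm (ii)}] If $H$ is normal and $Z$ is a continuous image of $X$ of countable pseudocharacter, then $Z$ has the property $(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) is clear. For (ii), let $\phi:X\to Z$ be a continuous surjection. Then $(\phi^\ast)^{-1}(H)$ is a normal subspace of $\w^Z$ containing $\A(Z,\w)$. A bijection between $\w$ and $\w\times\two$ turns it into a normal subspace of $\w^Z\times\two^Z$ containing $\A(Z,\w)\times\A(Z,\two)$. Now apply Lemma \ref{l:key}. \qed
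\end{proof}

\begin{theorem} \label{t:nec}
Let $X$ have the property $(L)$. Then:
\begin{enumerate}
\item[{\rm (i)}] every thin subset of $X$ is countable;
\item[{\rm (ii)}] $X$ is hereditarily Lindel\"of;
\item[{\rm (iii)}] $X$ is hereditarily Rothberger.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $S\subseteq X$ be uncountable. The open sets $\{f\in\w^X:f(x)=f(y)\}$, where $x,y$ are distinct points of $S$, cover $\w^X$. Countably many of them cover $\A(X,\w)$. No function from $\A(X,\w)$ is injective on the countable set of points involved, so $S$ is not thin.

(ii) Otherwise there are points $x_\alpha$ and cozero-sets $U_\alpha\ni x_\alpha$, $\alpha<\w_1$, such that $x_\beta\notin U_\alpha$ for $\beta>\alpha$. Fix $\delta<\w_1$. Let $f(x)$ be the least $\alpha<\delta$ with $x\in U_\alpha$, and let $f(x):=\delta$ if there is no such $\alpha$. The countably many fibers of $f$ are $Z_\sigma$-sets, and $f(x_\alpha)=\alpha$ for $\alpha<\delta$. Thus $\{x_\alpha:\alpha<\w_1\}$ is thin, contrary to (i).

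(iii) Suppose that $Z\subseteq X$ is not Rothberger. By (ii), there are cozero-sets $V_{n,k}$ in $X$ such that $Z\subseteq\bigcup_k V_{n,k}$ for every $n\in\w$ and
\begin{equation} \label{e:nonR}
Z\not\subseteq\bigcup_{n\in\w}V_{n,t(n)}\quad\mbox{for every } t\in\w^\w.
\end{equation}
Consider the discrete space $D:=\w^{<\w}$. Let $P$ be the set of all $g\in D^X$ such that
\begin{enumerate}
\item[(a)] any two values of $g$ are comparable under inclusion;
\item[(b)] if $g(x)=s$ has length $n+1$, then $x\in V_{n,s(n)}$.
\end{enumerate}
Clearly, $P$ is closed. If $g\in P$, then by (a) some $t\in\w^\w$ extends all values of $g$, and by (b) and (\ref{e:nonR}) we have $g(z)=\emptyset$ for some $z\in Z$. Hence $D^X\SM P$ and the sets $\{g:g(z)=\emptyset\}$, $z\in Z$, form an open cover of $D^X$. By the property $(L)$, there are $z_n\in Z$, $n\in\w$, such that every $g\in P\cap\A(X,D)$ takes the value $\emptyset$ at some $z_n$.

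Choose $t\in\w^\w$ with $z_n\in V_{n,t(n)}$ for all $n$. Put $g(x):=t\rs(n+1)$ for the least $n$ such that $x\in V_{n,t(n)}$, and $g(x):=\emptyset$ if there is no such $n$. Then $g\in P\cap\A(X,D)$ and $g(z_n)\neq\emptyset$ for all $n$, a contradiction. \qed
\end{proof}

Now we can prove the first main result.

\medskip
\noindent{\sc Proof of Theorem \ref{t:A}.}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

(iii)$\Rightarrow$(iv) A dense realcompact subspace of $\IR^X$ contains every function which agrees on each countable set with some member of this subspace, see \cite[Proposition~4.1]{OR}. Let $x\in X$. For every countable $Q\subseteq X$ there is a zero-set $Z$ containing $x$ and missing $Q\SM\{x\}$. Then $\chi_Z\in B_1(X)$ agrees with $\chi_{\{x\}}$ on $Q$. Therefore $\chi_{\{x\}}\in B_1(X)$, and $\{x\}$ is a $G_\delta$-set.

(iv)$\Rightarrow$(i) The space $Y:=\IZ\times\{-2,-1,0,1,2\}^\w$ is homeomorphic to a closed subset of $\IR$, and also to $Y\times\two$ and to $Y\times Y$. Put $E:=\A(X,Y)$. By Lemma \ref{l:basic}, $E$ is normal and is homeomorphic to $E\times\A(X,\two)$ and to $E\times E$. By Lemma \ref{l:key}, $E$ is Lindel\"of, and hence so are all its finite powers. It remains to map $E$ continuously onto $B_1(X)$.

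Define $\theta:Y\to\IR$ by $\theta(m,(d_k)):=m+\sum_{k\in\w}2^{-k-1}d_k$. Then $g\mapsto\theta\circ g$ is a continuous map from $E$ to $B_1(X)$. Let $f\in B_1(X)$. By Lemma \ref{l:basic}(iii), for every $k\in\w$ there is a $u_k\in\A(X,\IZ)$ such that $|2^kf-u_k|<1$ on $X$. The functions $d_k:=u_{k+1}-2u_k$ belong to $\A(X,\IZ)$ and satisfy $|d_k|<3$. So $g:=(u_0,(d_k))\in E$ and $\theta\circ g=\lim_k2^{-k}u_k=f$.

Finally, if $B_1(X)$ is Lindel\"of, then so is its closed subspace $\A(X,\w)$. Thus $X$ is hereditarily Rothberger by Proposition \ref{p:L} and Theorem \ref{t:nec}. \qed


\section{Lindel\"of spaces of Baire one functions} \label{sec:Lind}


The main result of this section is the following sufficient condition. Given an open cover without a countable subcover, we build a function outside its union by prescribing approximate values on one zero-set at a time.

\begin{theorem} \label{t:suff}
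Let $X$ be a $z$-Rothberger space with the property $(R)$. Then $\A(X,Y)$ is Lindel\"of for every Polish space $Y$. In particular, $B_1(X)^\w=\A(X,\IR^\w)$ is Lindel\"of.
\end{theorem}

\begin{proof}
Fix a complete metric on $Y$. For each $k\in\w$, fix a countable open cover $\V_k$ of $Y$ by sets of diameter less than $2^{-k}$. Suppose for a contradiction that an open cover $\U$ of $E:=\A(X,Y)$ has no countable subcover. Call a subset of $E$ {\em small} if it is covered by countably many members of $\U$.

Let $p$ be a finite set of pairs $(K,V)$, where $K\subseteq X$ and $V\in\bigcup_k\V_k$. For $Q\subseteq X$, set
\[
[p;Q]:=\{f\in E: f(K\cap Q)\subseteq V \mbox{ for all } (K,V)\in p\}.
\]
This set decreases as $Q$ grows. We say that $p$ is {\em admissible} if there is no countable $Q\subseteq X$ for which $[p;Q]$ is small. The empty set is admissible.
\smallskip

{\em Claim. Let $p$ be admissible and $k\in\w$. Then $X$ has a countable cover by zero-sets $K$ for each of which there is a $V\in\V_k$ such that $p\cup\{(K,V)\}$ is admissible.}

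Indeed, let $\HH$ be the family of all countable $A\subseteq X$ such that $p\cup\{(A,V)\}$ is admissible for no $V\in\V_k$. Assume that a countable family $\HH_0\subseteq\HH$ is unavoidable. Choose one countable $Q\subseteq X$ such that all the sets
\begin{equation} \label{e:small}
[p\cup\{(A,V)\};Q],\qquad A\in\HH_0,\ V\in\V_k,
\end{equation}
are small. If $f\in[p;Q]$, then $\{f^{-1}(V):V\in\V_k\}$ is refined by a countable cover by zero-sets, and hence $f(A)\subseteq V$ for some $A\in\HH_0$ and $V\in\V_k$. So the sets (\ref{e:small}) cover $[p;Q]$, which contradicts the admissibility of $p$.

By the property $(R)$, the family $\HH$ is not unavoidable. Take a countable cover of $X$ by zero-sets containing no member of $\HH$, and let $K$ belong to this cover. Suppose that $p\cup\{(K,V)\}$ is admissible for no $V\in\V_k$. Then there is a countable $Q$ such that the set
$[p\cup\{(K,V)\};Q]=[p\cup\{(K\cap Q,V)\};Q]$
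is small for all $V\in\V_k$. Hence $K\cap Q\in\HH$, contrary to the choice of $K$. The claim is proved.
\smallskip

Thus for every admissible $p$ there are countably many triples $(K,V,k)$ such that $K$ is a zero-set, $V\in\V_k$, $p\cup\{(K,V)\}$ is admissible, and the sets $K\times\{k\}$ cover $X\times\w$. Starting from $p=\emptyset$ and iterating, we obtain a tree of zero-sets in the $z$-Rothberger space $X\times\w$. Corollary \ref{c:game} gives a sequence $\{(K_n,V_n)\}_{n\in\w}$, in which all $K_n$ are zero-sets, such that
\begin{enumerate}
\item[(a)] $p_m:=\{(K_n,V_n):n<m\}$ is admissible for every $m\in\w$;
\item[(b)] for all $x\in X$ and $k\in\w$ there is an $n$ such that $x\in K_n$ and $V_n\in\V_k$.
\end{enumerate}
Let $x\in X$. By (a), the sets $[p_m;\{x\}]$ are nonempty, so $\{V_n:x\in K_n\}$ has the finite intersection property. By (b) and completeness, $\bigcap\{\overline{V_n}:x\in K_n\}$ consists of exactly one point $g(x)$. For every open $W\subseteq Y$, (b) gives
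\begin{equation} \label{e:preimage}
g^{-1}(W)=\bigcup\{K_n:\overline{V_n}\subseteq W\}.
\end{equation}
Therefore $g\in E$. Choose $U\in\U$, points $x_1,\dots,x_r\in X$ and open sets $W_i\ni g(x_i)$ such that $U$ contains every $f\in E$ with $f(x_i)\in W_i$ for all $i$. By (\ref{e:preimage}), there are $n_i$ such that $x_i\in K_{n_i}$ and $V_{n_i}\subseteq W_i$. If $m>\max_i n_i$, then $[p_m;\{x_1,\dots,x_r\}]\subseteq U$, which contradicts (a). \qed
\end{proof}

The next corollary contains Theorem \ref{t:B}.

\begin{corollary} \label{c:Luzin}
Let $X$ be a space with a countable $\pi$-base in which every nowhere dense set is countable. Then $B_1(X)^\w$ is Lindel\"of.
\end{corollary}

\begin{proof}
Let $\{B_n\}_{n\in\w}$ be a $\pi$-base. Every family of open sets has a countable subfamily whose union is dense in the union of the whole family. The difference of the two unions is nowhere dense and hence countable. So $X$ is hereditarily Lindel\"of, and closed sets are zero-sets. Observe also that
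\begin{enumerate}
\item[$(\dag)$] if $K$ is closed, $O$ is open and $K\cap O$ is uncountable, then $K\cap O$ contains some $B_n$.
\end{enumerate}

We show that $X$ is $z$-Rothberger. Let $\KK_n$, $n\in\w$, be countable closed covers of $X$. Choose $K_{2n}\in\KK_{2n}$ so that $K_{2n}\cap B_n$ is uncountable whenever $B_n$ is. By $(\dag)$, the interiors of the sets $K_{2n}$, together with those $B_n$ which are countable, have dense union. Hence $X\SM\bigcup_nK_{2n}$ is countable, and we cover it using the families $\KK_{2n+1}$.

To check $(R)$, let $\HH$ be unavoidable. A set with at most one point forms an unavoidable family by itself, so we assume that $\HH$ has no such members. Let $W$ be the union of all open sets whose closures contain no member of $\HH$. Countably many of these closures cover $W$. Since $\HH$ is unavoidable, $X\SM W$ is uncountable, and hence so is its interior $O$. By regularity, every $B_n\subseteq O$ contains a set $A_n\in\HH$. Every countable closed cover of $X$ has a member meeting $O$ in an uncountable set. So, by $(\dag)$, the sets $A_n$ form an unavoidable family. Now Theorem \ref{t:suff} applies. \qed
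\end{proof}

The following two examples answer (3)--(5) of Problem \ref{prob:OR}. Recall that cosmic spaces are separable and submetrizable.

\begin{example}
If there is a Luzin set, then there is a first countable non-submetrizable space $X$ such that $B_1(X)^\w$ is Lindel\"of.
\end{example}

\begin{proof}
Adding the rationals, we get a dense Luzin set $L\subseteq\IR$. Let $X:=L\times\two$ carry the lexicographic order topology. The sets $(L\cap I)\times\two$, where $I$ is an open interval with rational ends, form a $\pi$-base. A nowhere dense subset of $X$ has nowhere dense projection to $\IR$, so it is countable. By Corollary \ref{c:Luzin}, $B_1(X)^\w$ is Lindel\"of.

Every open subset of $X$ differs from a union of members of this $\pi$-base by a nowhere dense set. Hence it separates $(l,0)$ from $(l,1)$ for only countably many $l\in L$. So no countable family of open sets separates the points of $X$. Being separable, $X$ is therefore not submetrizable. \qed
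\end{proof}

In the second example we compose reals with a coherent sequence of injections, a device due to Todor\v{c}evi\'c \cite{Tod87}.

\begin{example}
If there is a Luzin set, then there is a non-separable space $X$ such that $B_1(X)^\w$ is Lindel\"of.
\end{example}

\begin{proof}
Let $\Lambda$ be the set of countably infinite limit ordinals. Take a Luzin set in $\two^\w$ in which no two points are equal modulo a finite set. Split it into $\aleph_1$ uncountable parts and close each part under finite modifications. We obtain pairwise disjoint sets $L_\delta$, $\delta\in\Lambda$, whose union is a Luzin set and each of which is uncountable in every nonempty open subset of $\two^\w$. Fix injections $e_\delta:\delta\to\w$, $\delta<\w_1$, such that $\{e_\delta\rs\gamma:\delta\geq\gamma\}$ is countable for every $\gamma<\w_1$ (see the proof of \cite[Theorem~II.5.9]{Kunen}).

We identify $\two^\delta$ with the set of points of $\two^{\w_1}$ vanishing on $[\delta,\w_1)$. By a basic set we mean a nonempty set defined by fixing finitely many coordinates. For $\delta\in\Lambda$, put $X_\delta:=\{l\circ e_\delta:l\in L_\delta\}\subseteq\two^\delta$, and set
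\[
X:=\bigcup_{\delta\in\Lambda}X_\delta,\qquad F_\delta:=X\cap\two^\delta\quad(\delta\in\Lambda\cup\{\w_1\}).
\]
Let $\gamma\in\Lambda$. For an injection $e:\gamma\to\w$, the map $l\mapsto l\circ e$ from $\two^\w$ onto $\two^\gamma$ is continuous and open. Hence, if $N\subseteq\two^\gamma$ is meager, then only countably many pairs $(\delta,l)$ with $\delta\geq\gamma$ and $l\in L_\delta$ satisfy $(l\circ e_\delta)\rs\gamma\in N$. In particular, $X_\gamma$ is non-meager in every nonempty open subset of $\two^\gamma$. Thus $X$ is dense in $\two^{\w_1}$. Since each countable subset of $X$ lies in one of the nowhere dense sets $F_\gamma$, $\gamma\in\Lambda$, the space $X$ is not separable.

By the countable chain condition, every nowhere dense subset of $\two^{\w_1}$ has a nowhere dense projection to some $\two^\gamma$ with $\gamma\in\Lambda$. Consequently, for every $\delta\in\Lambda\cup\{\w_1\}$:
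\begin{enumerate}
\item[(a)] every meager subset of $F_\delta$ is covered by a countable set and countably many sets $F_\gamma$ with $\gamma<\delta$;
\item[(b)] $F_\delta$ is a dense Baire subspace of $\two^\delta$ (for $\delta=\w_1$ this follows from (a)).
\end{enumerate}
Using (a) and the countable chain condition, we see by induction on $\delta$ that each $F_\delta$ is hereditarily Lindel\"of. So closed subsets of $X=F_{\w_1}$ are zero-sets.
\smallskip

{\em Claim 1. Each $F_\delta$ is $z$-Rothberger.} We argue by induction. Let $\KK_n$, $n\in\w$, be countable closed covers of $F_\delta$. For each $K\in\bigcup_n\KK_n$, choose a countable union $W_K$ of basic subsets of $\two^\delta$ such that $W_K\cap F_\delta$ is a dense subset of the interior of $K$ in $F_\delta$. All the sets $W_K$ depend only on coordinates below some $\gamma\in\Lambda$ with $\gamma\leq\delta$. Enumerate the basic sets depending on these coordinates as $\{B_n\}_{n\in\w}$. By (b), there is a $K_{2n}\in\KK_{2n}$ such that $W_{K_{2n}}$ meets $B_n$. Then $\bigcup_nW_{K_{2n}}$ is dense in $\two^\delta$, so $F_\delta\SM\bigcup_nK_{2n}$ is nowhere dense in $F_\delta$. By (a) and the induction hypothesis, it can be covered by choosing one set from each $\KK_{2n+1}$.
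\smallskip

{\em Claim 2. $X$ has the property $(R)$.} Let $\HH$ be an unavoidable family of countable sets; as before, we assume that each of them has at least two points. Call a set {\em $\HH$-free} if it contains no member of $\HH$. Take the least $\delta\in\Lambda\cup\{\w_1\}$ such that $F_\delta$ is not covered by countably many closed $\HH$-free sets. By (a) and the countable chain condition, the basic sets $B'\subseteq\two^\delta$ for which $B'\cap F_\delta$ is $\HH$-free do not have dense union. So there is a basic set $B$ such that, for every basic $B'\subseteq B$, the set $B'\cap F_\delta$ contains some $A(B')\in\HH$.

Choose $\gamma\in\Lambda$, $\gamma\leq\delta$, such that $B$ depends only on coordinates below $\gamma$ and $A(B')\subseteq F_\gamma$ for every basic $B'\subseteq B$ depending on these coordinates. (Take $\gamma=\delta$ if $\delta$ is countable, and close off in $\w$ steps otherwise.) There are countably many such $B'$. Since $F_\gamma$ is Baire, every countable closed cover of $X$ has a member containing $B'\cap F_\gamma$ for one of them. Thus the corresponding sets $A(B')$ form a countable unavoidable family.
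\smallskip

By Theorem \ref{t:suff}, $B_1(X)^\w$ is Lindel\"of. \qed
\end{proof}

\begin{remark} \label{r:gap} {\em
Both hypotheses of Theorem \ref{t:suff} are close to necessary conditions. Let $B_1(X)$ be Lindel\"of. Then $X$ is hereditarily Rothberger by Theorem \ref{t:A}. Moreover, $X$ satisfies $(R)$ for families $\HH$ of {\em finite} sets. Indeed, by Lemma \ref{l:basic}(iii), such an $\HH$ is unavoidable exactly when the open sets $\{f: f \mbox{ is constant on } A\}$, $A\in\HH$, cover $\A(X,\w)$. \qed}
\end{remark}

\begin{problem}
Let $B_1(X)$ be Lindel\"of. Must $X$ be $z$-Rothberger? Must it have the property $(R)$? Is $B_1(X)^\w$ Lindel\"of?
\end{problem}


\section{Spaces of Baire one functions under BC and PFA} \label{sec:PFA}


Under BC, Theorem \ref{t:C} follows quickly from Theorem \ref{t:nec}(iii). Under PFA there are uncountable hereditarily Rothberger sets of reals, and we show instead that each of them has an uncountable thin subset.

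We refer to \cite[Chapter~31]{Jech} for proper forcing. Recall that PFA implies $\mathfrak{b}>\aleph_1$, that is, any $\aleph_1$ functions from a countable set to $\w$ are dominated, modulo finite sets, by a single function. The proof of the next theorem uses Todor\v{c}evi\'c's method of models as side conditions \cite{Tod89}.

\begin{theorem} \label{t:PFA}
Assume PFA. Let $X\subseteq\two^\w$ be hereditarily Rothberger, $T\subseteq\two^\w$ be a set of cardinality $\aleph_1$, and let $K^\xi$, $\xi<\w_1$, be $\sigma$-compact subsets of $\two^\w$ containing $T$. Then there is a compact set $F\subseteq\two^\w$ such that $F\cap T$ is uncountable and $F\cap X\subseteq\bigcap_{\xi<\w_1}K^\xi$.
\end{theorem}

\begin{proof}
Write $K^\xi$ as an increasing union of compact sets $K^\xi_n$, $n\in\w$. Let $\C$ be the countable algebra of clopen subsets of $\two^\w$. By a {\em model} we mean a countable elementary submodel of $H(\mathfrak{c}^+)$ containing $X$, $T$ and the family $(K^\xi_n)$ as elements.

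A {\em patch} is a pair $(\xi,U)$, where $\xi<\w_1$ and $U$ is an open subset of $\two^\w$ containing $X\SM K^\xi$. For a finite set $w$ of patches, put $O(w):=\bigcup\{U:(\xi,U)\in w\}$. We say that $w$ is
\begin{enumerate}
\item[$\bullet$] {\em $(C,n)$-bounded}, where $C\in\C$ and $n\in\w$, if $U\cap K^\xi_n\subseteq C$ for all $(\xi,U)\in w$;
\item[$\bullet$] {\em free over} a model $M$ if for every function $\nu:\C\to\w$ in $M$,
\begin{equation} \label{e:free}
\mbox{there is a $C\in\C$ such that $C\subseteq O(w)$ and $w$ is $(C,\nu(C))$-bounded.}
\end{equation}
\end{enumerate}
Boundedness is preserved if $C$ is enlarged or $n$ is decreased. The empty set is free over every model.
\smallskip

{\em Claim 1. For every model $M$, $\xi<\w_1$ and $n\in\w$, there is a patch $(\xi,U)$ such that $U\cap K^\xi_n=\emptyset$ and $\{(\xi,U)\}$ is free over $M$.}

Enumerate $M\cap\w^\C$ as $\{\nu_j\}_{j\in\w}$. We define $C_s\in\C$ for $s\in\w^{<\w}$ by recursion, starting from $C_\emptyset:=\emptyset$. Given $C_s$, put
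\[
n_s:=\max\big(\{n\}\cup\{\nu_j(C_{s\rs j}):j\leq|s|\}\big),
\]
and let $\{C_{s^\frown i}\}_{i\in\w}$ list all sets $C_s\cup C$, where $C\in\C$ is disjoint from $K^\xi_{n_s}$. These sets cover the Rothberger space $X\SM K^\xi$. By Theorem \ref{t:Paw}, there is a $t\in\w^\w$ such that $U:=\bigcup_jC_{t\rs j}$ contains $X\SM K^\xi$. Since the numbers $n_{t\rs j}$ do not decrease, $U\cap K^\xi_{n_{t\rs j}}\subseteq C_{t\rs j}$ for every $j$. Thus $C_{t\rs j}$ witnesses (\ref{e:free}) for $\nu_j$, and the case $j=0$ gives $U\cap K^\xi_n=\emptyset$.
\smallskip

{\em Claim 2. Let $M\subseteq N$ be models. If $w\in N$ is free over $M$ and $v$ is free over $N$, then $w\cup v$ is free over $M$.}

Fix $\nu\in M\cap\w^\C$. For each $D\in\C$, the function $C\mapsto\nu(C\cup D)$ belongs to $M$. So there is a clopen $c(D)\subseteq O(w)$ such that $w$ is $\big(c(D),\nu(c(D)\cup D)\big)$-bounded. By elementarity, the function $c$ can be chosen in $N$. Since $v$ is free over $N$, there is a clopen $D\subseteq O(v)$ such that $v$ is $\big(D,\nu(c(D)\cup D)\big)$-bounded. Then $c(D)\cup D$ witnesses (\ref{e:free}) for $w\cup v$.
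\smallskip

{\em Claim 3. Let $w$ be free over $M$, and let $\Phi\in M$ be a subset of $\w^\C$ of cardinality at most $\aleph_1$. Then {\rm (\ref{e:free})} holds for every $\nu\in\Phi$, whether or not $\nu$ belongs to $M$.}

Since $\mathfrak{b}>\aleph_1$, some $\mu\in M$ dominates all members of $\Phi$ modulo finite sets. If $\nu\in\Phi$, then $\max(\nu,\mu)$ is a finite modification of $\mu$, so it belongs to $M$. Apply (\ref{e:free}) to this function.
\smallskip

Let $\IP$ be the set of all triples $p=(s_p,w_p,\M_p)$ such that
\begin{enumerate}
\item[(a)] $s_p$ is a finite subset of $T$, $w_p$ is a finite set of patches, and $s_p\cap O(w_p)=\emptyset$;
\item[(b)] $\M_p$ is a finite $\in$-chain of models;
\item[(c)] $w_p\SM M$ is free over $M$ for every $M\in\M_p$.
\end{enumerate}
We put $q\leq p$ if each coordinate of $q$ contains the corresponding coordinate of $p$. Let $\Xi_p$ be the set of first coordinates of the patches in $w_p$. The {\em type} of $p$ is the pair $(s_p,\Xi_p)$. There are only $\aleph_1$ types.
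\smallskip

{\em Claim 4. Let $\theta$ be a sufficiently large regular cardinal, and let $M^\ast$ be a countable elementary submodel of $H(\theta)$ containing all the objects defined above. Put $M:=M^\ast\cap H(\mathfrak{c}^+)$. Then every $p\in\IP$ with $M\in\M_p$ is $(M^\ast,\IP)$-generic.}

Let $\D\in M^\ast$ be a dense subset of $\IP$. It suffices to show that every $p\in\D$ with $M\in\M_p$ is compatible with some $q\in\D\cap M^\ast$. Put $\bar w:=w_p\cap M$, $v:=w_p\SM M$ and
\[
\E:=\{q\in\D:\bar w\subseteq w_q \mbox{ and } \M_p\cap M\subseteq\M_q\}.
\]
Then $p\in\E\in M^\ast$, and $v$ is free over $M$.

For $C\in\C$, call a type $a$ {\em $C$-good} if for every $n\in\w$ there is a $q\in\E$ of type $a$ such that $w_q\SM\bar w$ is $(C,n)$-bounded. If $a$ is not $C$-good, let $\nu_a(C)$ be the least $n$ for which there is no such $q$; otherwise let $\nu_a(C):=0$. The family of all functions $\nu_a$ belongs to $M$. Apply Claim 3 to $\nu_a$, where $a$ is the type of $p$. We get a clopen $C\subseteq O(v)$ such that $v=w_p\SM\bar w$ is $(C,\nu_a(C))$-bounded. By the definition of $\nu_a$, the type of $p$ must be $C$-good. We fix this $C$ and note that $C\in M$ and $s_p\cap C=\emptyset$.

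For every $D\in\C$, choose a $C$-good type $(s_D,\Xi_D)$, in such a way that $s_D\cap D=\emptyset$ whenever this is possible. By elementarity, the map $D\mapsto(s_D,\Xi_D)$ can be chosen in $M$, and then all its values belong to $M$. For a finite $\Xi\subseteq\w_1$, let $\mu_\Xi(D)$ be the least $n$ such that $s_D\subseteq K^\xi_n$ for all $\xi\in\Xi$. The family of all $\mu_\Xi$ belongs to $M$. By Claim 3, there is a clopen $D\subseteq O(v)$ such that $v$ is $(D,\mu_{\Xi_p}(D))$-bounded. Since the type of $p$ is $C$-good and $s_p\cap D=\emptyset$, we have $s_D\cap D=\emptyset$. Therefore
\begin{equation} \label{e:am1}
s_D\cap O(v)\subseteq s_D\cap D=\emptyset.
\end{equation}
Now choose $n$ such that $s_p\subseteq K^\xi_n$ for all $\xi\in\Xi_D$. By goodness and elementarity, there is a $q\in\E\cap M^\ast$ of type $(s_D,\Xi_D)$ such that $w_q\SM\bar w$ is $(C,n)$-bounded. Hence
\begin{equation} \label{e:am2}
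s_p\cap O(w_q\SM\bar w)\subseteq s_p\cap C=\emptyset.
\end{equation}

We check that $r:=(s_p\cup s_q,\,w_p\cup w_q,\,\M_p\cup\M_q)$ belongs to $\IP$. Since $\bar w\subseteq w_p\cap w_q$, condition (a) follows from (\ref{e:am1}) and (\ref{e:am2}). Condition (b) holds because $\M_p\cap M\subseteq\M_q\subseteq M$. For (c), let $N\in\M_r$. If $N\in\M_q$, then $N\subseteq M$ and $w_r\SM N=(w_q\SM N)\cup v$, which is free over $N$ by Claim 2. Otherwise $N\in\M_p$ and $w_q\subseteq M\subseteq N$, so $w_r\SM N=w_p\SM N$ is free over $N$. Thus $r$ extends both $p$ and $q$, and Claim 4 is proved.
\smallskip

If $p\in\IP\cap M^\ast$, then $w_p\subseteq M$, so $(s_p,w_p,\M_p\cup\{M\})$ is a condition extending $p$. By Claim 4, $\IP$ is proper.

For each $\xi<\w_1$, the set $\{p\in\IP:\xi\in\Xi_p\}$ is dense. Indeed, given $p$, take a model $N\ni p$ and an $n$ such that $s_p\subseteq K^\xi_n$. Add to $w_p$ the patch given by Claim 1 for $N$, $\xi$ and $n$. The result satisfies (a), and it satisfies (c) by Claim 2.

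Fix an injective enumeration $T=\{t_\alpha:\alpha<\w_1\}$, and let $M^\ast$ be as in Claim 4 and contain this enumeration. Put $\delta:=M^\ast\cap\w_1$ and $p^\ast:=(\{t_\delta\},\emptyset,\{M\})$. Let $G\ni p^\ast$ be a generic filter. Then $M^\ast[G]\cap\w_1=\delta$ by Claim 4. The set of all $\alpha$ such that $t_\alpha\in\bigcup_{p\in G}s_p$ belongs to $M^\ast[G]$ and contains $\delta$, so it is unbounded in $\w_1$. This means that, for every $\alpha<\w_1$, the set $\{p\in\IP: t_\beta\in s_p \mbox{ for some } \beta>\alpha\}$ is dense below $p^\ast$.

By PFA, there is a filter $G_0\subseteq\IP$ meeting all the sets of the last two paragraphs. Put $F:=\two^\w\SM\bigcup_{p\in G_0}O(w_p)$. By (a), $F$ contains the uncountable set $\bigcup_{p\in G_0}s_p$. By the definition of a patch, $F\cap X\subseteq K^\xi$ for every $\xi<\w_1$. \qed
\end{proof}

\begin{corollary} \label{c:thin}
Assume PFA. Then every uncountable hereditarily Rothberger subspace $X$ of $\two^\w$ has an uncountable thin subset.
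\end{corollary}

\begin{proof}
Take a set $T=\{t_\alpha:\alpha<\w_1\}$ of distinct points of $X$, and put $T_\xi:=\{t_\alpha:\alpha<\xi\}$. Since $|T|<\mathfrak{b}$, every countable subset of $T$ is a $G_\delta$-set in $T$ by a theorem of Rothberger (see \cite[\S9]{vD}). So $T\SM T_\xi$ is contained in a $\sigma$-compact set $L^\xi\subseteq\two^\w$ disjoint from $T_\xi$. Apply Theorem \ref{t:PFA} to the sets $K^\xi:=L^\xi\cup T_\xi$. We show that $F\cap T$ is thin in $X$.

Let $Q\subseteq F\cap T$ be countable, and choose $\xi$ with $Q\subseteq T_\xi$. The sets $X\SM F$, $X\cap L^\xi$ and $\{t\}$, $t\in T_\xi$, form a countable cover of $X$ by $Z_\sigma$-sets, and each of them contains at most one point of $Q$. By Lemma \ref{l:basic}(iii), some function from $\A(X,\w)$ is injective on $Q$. \qed
\end{proof}

\begin{proposition} \label{p:count}
Assume BC or PFA. Then every space $X$ with the property $(L)$ is countable.
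\end{proposition}

\begin{proof}
Let $\phi:X\to\IR$ be continuous. The space $Z:=\phi(X)$ has the property $(L)$, so it is hereditarily Rothberger by Theorem \ref{t:nec}. In particular, $Z$ has strong measure zero, and under BC it is countable. In any case $Z$ contains no interval, so it embeds into $\two^\w$. Under PFA it is therefore countable by Corollary \ref{c:thin} and Theorem \ref{t:nec}(i). Thus $X$ is functionally countable.

Let $Q\subseteq X$ be countable. For distinct $x,y\in Q$, the set $\{\phi:\phi(x)\neq\phi(y)\}$ is open and dense in the Banach space of bounded continuous functions on $X$. By the Baire category theorem, some continuous $\phi$ is injective on $Q$. Composing $\phi$ with an injection of $\phi(X)$ into $\w$, we obtain a member of $\A(X,\w)$ which is injective on $Q$. So $X$ is a thin subset of itself, and Theorem \ref{t:nec}(i) applies. \qed
\end{proof}

Theorem \ref{t:C} is the case $Y=\IR$, $H=B_1(X)$ of the next result, because $\IR^X$ is separable and metrizable for countable $X$.

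\begin{theorem}
Assume BC or PFA. Let $Y$ be a path-connected non-compact metrizable space, $X$ be a space, and let $H$ be a subspace of $Y^X$ containing $B_1^{st}(X,Y)$. Then:
\begin{enumerate}
\item[{\rm (i)}] If $H$ is Lindel\"of, then $X$ is countable.
\item[{\rm (ii)}] If $H$ is normal and $X$ has countable pseudocharacter, then $X$ is countable.
\item[{\rm (iii)}] If $H$ is normal, then $X$ is functionally countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a closed discrete set $D=\{y_n\}_{n\in\w}$ of distinct points of $Y$, and a continuous map $\IR\to Y$ sending each $n\in\w$ to $y_n$. Composing with this map and using Lemma \ref{l:basic}(v), we get $\A(X,D)\subseteq B_1^{st}(X,Y)$. Hence $H\cap D^X$ is a closed subspace of $H$ containing $\A(X,D)$. By Proposition \ref{p:L}, $X$ has the property $(L)$ in cases (i) and (ii), and every continuous image of $X$ in $\IR$ has the property $(L)$ in case (iii). It remains to apply Proposition \ref{p:count}. \qed
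\end{proof}

We end with a question about the exact set-theoretic strength of these results.

\begin{problem}
Assume that $B_1(X)$ is Lindel\"of for some uncountable space $X$. Must there be a Luzin set? Can PFA be replaced in Theorem \ref{t:C} by Martin's Axiom together with $\mathfrak{c}>\aleph_1$?
\end{problem}


\begin{thebibliography}{99}

\bibitem{Arh}
A.V. Arhangel'skii, {\em Topological Function Spaces}, Kluwer, Dordrecht, 1992.

\bibitem{Corson}
H.H. Corson, Normality in subsets of product spaces, Amer. J. Math. \textbf{81} (1959), 785--796.

\bibitem{vD}
E.K. van Douwen, The integers and topology, in: {\em Handbook of Set-Theoretic Topology}, North-Holland, Amsterdam, 1984, 111--167.

\bibitem{Eng}
R. Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{Gab}
S. Gabriyelyan, Topological properties of spaces of Baire functions, J. Math. Anal. Appl. \textbf{478} (2019), 1085--1099.

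\bibitem{GO}
S. Gabriyelyan, A.V. Osipov, Topological properties of some function spaces, Topology Appl. \textbf{279} (2020), 107248; arXiv:2004.05321.

\bibitem{Jech}
T. Jech, {\em Set Theory}, 3rd ed., Springer, Berlin, 2003.

\bibitem{Kunen}
K. Kunen, {\em Set Theory. An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{Laver}
R. Laver, On the consistency of Borel's conjecture, Acta Math. \textbf{137} (1976), 151--169.

\bibitem{LMZ}
J. Luke\v{s}, J. Mal\'y, L. Zaj\'{\i}\v{c}ek, {\em Fine Topology Methods in Real Analysis and Potential Theory}, Lecture Notes in Math. \textbf{1189}, Springer, Berlin, 1986.

\bibitem{OR}
A.V. Osipov, E. Reznichenko, Lindel\"of-type properties of spaces of Baire-one functions, preprint, 2026, arXiv:2610.08206.

\bibitem{Paw}
J. Pawlikowski, Undetermined sets of point-open games, Fund. Math. \textbf{144} (1994), 279--285.

\bibitem{Pest}
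A.V. Pestryakov, {\em Baire Functions and Spaces of Baire Functions}, PhD thesis, Sverdlovsk, 1987 (in Russian).

\bibitem{ST}
P. Szewczak, B. Tsaban, Conceptual proofs of the Menger and Rothberger games, arXiv:1904.02736.

\bibitem{Tamano}
H. Tamano, On paracompactness, Pacific J. Math. \textbf{10} (1960), 1043--1047.

\bibitem{Tod87}
S. Todor\v{c}evi\'c, Partitioning pairs of countable ordinals, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{Tod89}
S. Todor\v{c}evi\'c, {\em Partition Problems in Topology}, Contemp. Math. \textbf{84}, Amer. Math. Soc., Providence, 1989.

\end{thebibliography}

\end{document}
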